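# Optimal packing of $n$ squares takes $n!\,e^{o(n)}$ strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger proved that the side of the smallest square containing eight given axis-parallel squares is a minimum of 23 convex functions of their ordered sides, and of no fewer. We determine the corresponding number for $n$ squares up to a subexponential factor: it is $n!\,e^{o(n)}$. The same holds for the least size of a complete family of packing strategies. Previously, superpolynomial growth was known only under a complexity assumption, and the best upper bound was about $n!\cdot 11.09^n$.

## 1. Introduction

For $s_0\ge\dots\ge s_{n-1}\ge0$, let $L_n^*(s)$ be the least side of a square containing axis-parallel squares $Q_0,\dots,Q_{n-1}$ of these sides with disjoint interiors.

Two squares are *x-disjoint* if their horizontal projections have disjoint interiors, and *y-disjoint* if their vertical projections do. Any two squares of a packing are x-disjoint or y-disjoint. A *chain* is a family that is pairwise x-disjoint or pairwise y-disjoint. Its side sum is at most the side of the container.

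Following Badger [1, 2], a *strategy* $\sigma$ is a pair of strict partial orders on the indices, horizontal and vertical, such that any two indices are comparable in at least one of them. Its *cost* $\ell_\sigma(s)$ is the largest side sum of a set that is totally ordered by one of the two orders. Each cost is convex, and $L_n^*=\min_\sigma\ell_\sigma$ [1, Proposition 2.5]. In particular, $L_n^*$ is continuous and positively homogeneous. A family of strategies is *complete* if the minimum of its costs equals $L_n^*$ at every ordered side vector. Define:

- $M(n)$, the least size of a complete family;
- $m(n)$, the least number of convex functions on the cone of ordered side vectors whose minimum is $L_n^*$.

Clearly $m(n)\le M(n)$. Setting the last side equal to zero shows that $m$ is nondecreasing.

### Previous results

Badger proved that $m(n)=M(n)=1,3,23$ for $n=6,7,8$, with explicit formulas [1, 2]. The case $n=8$ is the main theorem of [2], where it is described as the beginning of a combinatorial explosion. For general $n$, the best bounds I know of are the following.

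- $M(n)$ is not polynomially bounded unless $\mathrm{NP}\subseteq\mathrm{P/poly}$ [2, §1].
- $M(n)=O\big(n!\,((11+5\sqrt5)/2)^n/n^6\big)$, by Silvanus and Vygen [8].

Silvanus and Vygen also showed that $\Omega(n!\,(4+2\sqrt2)^n/n^4)$ representations are needed to represent *all* placements of $n$ rectangles. As noted in [1], this lower bound does not apply to $M(n)$. The squares are labelled by size, and only one optimal packing is required for each side vector.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $n\ge3$,
$$
n!\;n^{-6\sqrt n}\ \le\ m(n)\ \le\ M(n)\ \le\ n!\,\exp\!\Big(C\,\frac{n\log\log n}{\sqrt{\log n}}\Big).
$$
In particular,
$$
m(n)^{1/n}\sim M(n)^{1/n}\sim n/e .
$$
Moreover, $m(k^2+3)\ge\big((k-2)^2\big)!$ for every $k\ge3$.

This extends the optimal count in Badger's theorem to all $n$, in asymptotic form, and improves both known bounds. The lower bound is unconditional and factorial, and it holds for arbitrary convex functions. The upper bound lowers the exponential base from $11.09\ldots$ to $1$, which the lower bound shows to be best possible. The theorem does not give the exact value of $m(9)$, and its two error terms do not match.

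A shorter argument shows that deeper nesting of minima and maxima cannot produce a short formula either.

**Theorem 2.** Every expression for $L_n^*$ built from affine functions by finitely many minima and maxima, nested in any way, contains $\Omega(2^n/\sqrt n)$ distinct affine functions.

The $2^n$ subset sums always suffice, so this is sharp up to a factor $O(\sqrt n)$.

### Tools

We use two published facts about planar graphs.

- **Separators** (Lipton and Tarjan [5]). For $B\ge1$, a planar graph on $p$ vertices has a set of $O(p/\sqrt B)$ vertices whose removal leaves components of at most $B$ vertices.
- **Enumeration** (Turán [9]). There are $2^{O(p)}$ isomorphism types of planar graphs on at most $p$ vertices.

The midpoint argument at the end of Section 2 is the one used in [1, Lemma 6.1] and [6]. In Section 3, the use of parents comes from the O-trees of [4], Lemmas 5 and 6 are versions of standard facts about floorplans (see [7] and [8, §1.1]), and Lemma 7 adapts a recurrence of Cover [3]. We prove all three lemmas. Logarithms are natural.

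## 2. The lower bound

We use three large squares to force $k^2$ small squares into a grid in which every row and column is exactly full. We then show that the inner squares of the grid can occur in any order of size.

Fix $k\ge3$, put $n=k^2+3$, and set
$$
\mu=k^4,\qquad D=k^5,\qquad A=3k^6,
$$
$$
a=kA,\qquad b=a-(k-1)\mu,\qquad c=a-k\mu,\qquad L=a+b .
$$
Note that $L-c=a+\mu$. Let $E$ be the convex set of ordered vectors $s$ with
$$
(s_0,s_1,s_2)=(a,b,c),\qquad |s_i-A|\le D\ \ (i\ge3),\qquad \sum_{i\ge3}s_i=ka .
$$

In a $k\times k$ matrix $(t_{ij})$, the index $i$ numbers the columns from the left and $j$ numbers the rows from the bottom. Call the matrix *balanced* if every row has sum $a$, the first column has sum $b$, and every other column has sum $a+\mu$. Cells with $2\le i,j\le k-1$ are *inner*. The others form the *border*.

**Lemma 3.** If $s\in E$ and $L_n^*(s)\le L$, then $s_3,\dots,s_{n-1}$ can be arranged in a balanced matrix.

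*Proof.* Take a packing in $[0,L]^2$ and put $\lambda=A-D$. Assign to each square the points of $\lambda\mathbb Z^2$ in its half-open version $(x,x+s_i]\times(y,y+s_i]$. These sets are disjoint. Since $L<2kA<(2k+1)\lambda$, they lie in a $2k\times2k$ array.

Each small square receives at least one point. Each large square receives at least a $k\times k$ block, because $c\ge k\lambda$. This accounts for all $4k^2$ points, so each small square receives exactly one point and each large square exactly a $k\times k$ block. The squares receiving points of one lattice row, or of one lattice column, form a chain.

Any two of the three blocks have disjoint sets of rows or disjoint sets of columns. After possibly exchanging the axes, two of the three pairs have disjoint sets of rows. These two pairs share a block. After a reflection, that block lies in the bottom half of the array, and the other two are the two top quadrants.

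Let $\gamma$ be the side of the bottom large square. The small squares form a $k\times k$ matrix, whose rows have sums at most $L-\gamma$. Hence $ka\le k(L-\gamma)$, so $\gamma\le b$. Thus $Q_0$ occupies a top quadrant, which we may take to be the left one. Let $\beta$ be the side of the top right square, so that $\{\beta,\gamma\}=\{b,c\}$. Every column of small squares has sum at most $L-\beta$.

We may assume that some column of small squares has sum at most $L-a=b$. This is clear if one of them lies in the left half of the array. Otherwise the small squares fill the bottom right quadrant. The top left small square is then below $Q_0$ or to the right of it. These two cases are symmetric under exchanging rows with columns and $\beta$ with $\gamma$, so assume it is below. Its whole column is then below $Q_0$ and has sum at most $b$.

Adding the column sums gives
$$
ka\le b+(k-1)(L-\beta)\le b+(k-1)(a+\mu)=ka .
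$$
So $\beta=c$, one column has sum $b$, and the others have sum $a+\mu$. Then $\gamma=b$, so each row has sum at most $a$, and hence exactly $a$. Permuting the columns gives a balanced matrix. ∎

**Lemma 4.** There is a balanced matrix $t^0$ with the following properties.

1. Its inner entries equal $A$. Its border entries are distinct, differ from $A$, and lie in $(A-D,A+D)$.
2. For every balanced matrix $t$ sufficiently close to $t^0$, squares of sides $a,b,c$ and $t_{ij}$ can be packed in $[0,L]^2$.

*Proof.* Taking partial sums shows that the formula
$$
t_{ij}=A+F(i,j)-F(i-1,j)-F(i,j-1)+F(i-1,j-1)
$$
gives an affine bijection between balanced matrices and functions $F:\{0,\dots,k\}^2\to\mathbb R$ with boundary values
$$
F(0,j)=F(k,j)=F(i,0)=0,\qquad F(i,k)=-\mu(k-i)\quad(1\le i\le k).
$$
Define $t^0$ by $F(i,j)=i^2-k^2j^2$ for $1\le i,j\le k-1$.

Write $u_{ij}=t^0_{ij}-A$. For $2\le i,j\le k-1$ we have $u_{ij}=0$ and
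$$
u_{1j}=-k^2(2j-1),\quad u_{i1}=2i-1,\quad u_{kj}=k^2(2j-1),\quad u_{ik}=k^4-(2i-1).
$$
The corner values are
$$
u_{1k}=-(k-1)k^4+k^2(k-1)^2-1,\quad u_{11}=1-k^2,\quad u_{k1}=2k-1,\quad u_{kk}=2k^3-2k+1 .
$$
The border values are nonzero and smaller than $D$ in absolute value. They increase strictly counterclockwise around the border, starting from the top left cell $(1,k)$. This proves (1).

The polynomial $i^2-k^2j^2$ has second difference $2$ in $i$ and $-2k^2$ in $j$. Away from the corners, the boundary values of $F$ are at least this polynomial on the left and right, and at most this polynomial on the bottom and top. Hence, for balanced $t$ near $t^0$ and $1\le i,j\le k-1$,
$$
\begin{aligned}
F(i+1,j)-2F(i,j)+F(i-1,j)&>0,\\
F(i,j+1)-2F(i,j)+F(i,j-1)&<0.
\end{aligned}\tag{2.1}
$$
Also $-D\le F\le0$. Put
$$
\xi_{ij}=iA+F(i,j)-F(i,j-1),\qquad \eta_{ij}=jA+F(i,j)-F(i-1,j),
$$
and place the square of side $t_{ij}$ at
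$$
[\,b+\xi_{i-1,j},\ b+\xi_{ij}\,]\times[\,\eta_{i,j-1},\ \eta_{ij}\,].
$$

Neighbours in a row or column abut. We have $|\xi_{ij}-iA|\le D$, $|\eta_{ij}-jA|\le D$ and $A\ge2D$, so squares whose row or column indices differ by at least two are separated. For diagonal neighbours, (2.1) gives $\eta_{ij}<\eta_{i+1,j}$ and $\xi_{i,j+1}<\xi_{ij}$. Thus square $(i,j)$ is below square $(i+1,j+1)$, and square $(i,j+1)$ is left of square $(i+1,j)$.

All small squares lie in $[b,L]\times[0,L-c]$. The first column lies below height $b$. The other columns lie to the right of $x=b+A-D\ge a$. We can therefore add the three large squares
$$
[0,a]\times[b,L],\qquad[0,b]^2,\qquad[L-c,L]^2 .
$$
This proves (2). ∎

**Proof of the lower bounds in Theorem 1.** For a bijection $\tau$ from the cells to $\{3,\dots,n-1\}$, let
$$
V_\tau=\{s\in\mathbb R^n:(s_0,s_1,s_2)=(a,b,c)\text{ and }(s_{\tau(i,j)})\text{ is balanced}\}.
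$$
These affine spaces all have dimension $(k-1)^2$.

Let $\pi$ be a strict ordering of the inner cells. Consider the balanced matrices near $t^0$ whose inner entries are ordered by $\pi$. Such matrices exist, because any small change in the inner entries can be compensated in the last row and last column. Sorting their entries gives a single bijection $\tau_\pi$. By Lemma 4(1), its restriction to the border does not depend on $\pi$. By Lemma 4(2), there is a nonempty relatively open subset $U_\pi$ of $V_{\tau_\pi}$, contained in $E$, on which $L_n^*\le L$.

We claim that the direction space of $V_{\tau_\pi}$ determines $\pi$. The linear forms in $s_3,\dots,s_{n-1}$ that vanish on the direction space are the combinations of row and column sums. Their coefficient matrices have the form $(\kappa_i+\rho_j)$. If such a matrix has only entries $0$ and $1$, then $\kappa$ or $\rho$ is constant, since otherwise it takes at least three values. So the minimal nonempty supports of these $0/1$ forms are exactly the index sets of the $2k$ rows and columns. Each inner row or column is recognized by its two border indices, and each inner cell is the intersection of its row and its column. This proves the claim.

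Now fix $\pi\ne\pi'$ and any $\tau$. The condition $(p+p')/2\in V_\tau$ cannot hold for all $(p,p')\in V_{\tau_\pi}\times V_{\tau_{\pi'}}$. If it did, both direction spaces would be contained in that of $V_\tau$, and so would be equal.

Finitely many proper affine subspaces cannot cover the relatively open set $\prod_\pi U_\pi$. We can therefore choose points $p_\pi\in U_\pi$ so that no midpoint of two of them lies in any $V_\tau$. These midpoints lie in $E$, so Lemma 3 gives
$$
L_n^*\Big(\frac{p_\pi+p_{\pi'}}2\Big)>L\ge\max\big(L_n^*(p_\pi),L_n^*(p_{\pi'})\big)\qquad(\pi\ne\pi').
$$
A convex function $h\ge L_n^*$ can thus equal $L_n^*$ at no more than one of the points $p_\pi$. Hence $m(k^2+3)\ge((k-2)^2)!$.

For arbitrary $n\ge12$, take $k=\lfloor\sqrt{n-3}\rfloor$. Then $n-(k-2)^2\le6k-1<6\sqrt n$, so
$$
m(n)\ge((k-2)^2)!\ge n!\,n^{-6\sqrt n}.
$$
For $n<12$ the claimed bound is trivial. ∎

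## 3. The upper bound

We first show that the signs of certain affine functions of the sides certify that a strategy fits. Up to permuting the variables, $e^{o(n)}$ sets of at most $n^{3/2}$ functions will suffice. Each set, together with the hyperplanes on which two sides are equal, cuts $\mathbb R^n$ into only $n!\,e^{o(n)}$ regions, and each region needs at most one strategy.

### 3.1. Certificates

In this section the container is $[0,1]^2$ and side vectors need not be ordered. Call $t\in(0,\infty)^n$ *generic* if $1,t_0,\dots,t_{n-1}$ are linearly independent over $\mathbb Q$. Two rectangles are *adjacent* if their boundaries share a segment of positive length.

Suppose a generic $t$ can be packed, and write $(x_i,y_i)$ for the lower left corners. By compactness there is a packing minimizing $\sum(x_i+y_i)$. Call it *justified*.

No square of a justified packing can move left. So each square either touches the left wall or is adjacent to another square along its left side. Choose that wall, or one such square, as its *left parent*. Define *lower parents* in the same way. Following parents shows that every $x_i$ and $y_i$ is a subset sum of $t$.

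Every $w\in\mathbb Z+\sum_i\mathbb Zt_i$ is the value at $t$ of a unique affine function $\widehat w(z)$ on $\mathbb R^n$ with integer coefficients. The map $w\mapsto\widehat w$ is additive.

**Lemma 5.** A packing of $n$ squares extends to a tiling of $[0,1]^2$ by adding at most $16n+4$ rectangles, called *rooms*. Each of the four side coordinates of a room is $0$, $1$, or a side coordinate of a square adjacent to that room.

*Proof.* Cut the container into slabs along the lines through all vertical sides of squares. In each slab the uncovered part consists of maximal rectangles spanning the slab. Merge rectangles in consecutive slabs whenever their vertical projections agree. The resulting rectangles are the rooms. The assertion about top and bottom coordinates is immediate.

Suppose a room starts at $x>0$. Consider the squares or walls that bound its first rectangle from above and below. One of them may be a square starting at $x$. If not, both continue into the preceding slab. Since no merge occurred, that slab then contains a square between them, and this square must end at $x$. In either case some square adjacent to the room has a side at $x$ and a corner in the room. Right sides are treated symmetrically.

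A room starting at $x=0$ contains the origin or a corner of a square. So every room contains one of at most $4n+1$ points. Each point lies in at most four tiles, which gives the count. ∎

For a justified packing of a generic vector, the *room forms* are the functions $\widehat w$, where $w$ is the width or height of a room.

**Lemma 6.** If all room forms are positive on a nonempty convex set $\Omega\subset(0,\infty)^n$, then a single strategy has cost at most $1$ throughout $\Omega$.

*Proof.* Let $H_x$ be the indicator function of $[x,\infty)$. Summing over all tiles $[x,x']\times[y,y']$ gives
$$
\sum(H_x-H_{x'})\otimes(H_y-H_{y'})=(H_0-H_1)\otimes(H_0-H_1).
$$
The functions $H_x\otimes H_y$ for distinct pairs $(x,y)$ are linearly independent. So for any $z,z'\in\Omega$, the identity remains true when each $H_x\otimes H_y$ is replaced by $H_{\widehat x(z)}\otimes H_{\widehat y(z')}$. All widths and heights remain positive, so the new identity again describes a tiling of the unit square. In particular, the rectangles
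$$
[\widehat x_i(z),\widehat x_i(z)+z_i]\times[\widehat y_i(z'),\widehat y_i(z')+z_i']
$$
lie in $[0,1]^2$ and have disjoint interiors.

Here $z$ and $z'$ are independent. So for each pair $i\ne j$, either the horizontal intervals have disjoint interiors for every $z\in\Omega$, or the vertical intervals do for every $z'\in\Omega$. Since $\Omega$ is connected, the order of the two intervals is constant.

Put $i\prec_{\rm h}j$ if $\widehat x_i(z)+z_i\le\widehat x_j(z)$ throughout $\Omega$, and define $\prec_{\rm v}$ likewise. These orders form a strategy whose cost is at most $1$ on $\Omega$. ∎

A set $\mathcal H$ of nonconstant affine functions with integer coefficients *certifies* a generic $t$ if it contains all nonconstant room forms of some justified packing of $t$.

### 3.2. Two counting lemmas

A *region* of a hyperplane arrangement is a component of its complement.

**Lemma 7.** Let $N\ge1$. The hyperplanes $z_i=z_j$, together with at most $N$ further affine hyperplanes, cut $\mathbb R^n$ into at most $n!\,(e(n+1))^{\sqrt N}$ regions.

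*Proof.* Put $u=\lceil\sqrt N\rceil$. Call an arrangement *$W$-bounded* if, for every $d$, each $d$-dimensional affine subspace meets at most $Wu^d$ regions. The empty arrangement is $1$-bounded.

Add to a $W$-bounded arrangement $i$ hyperplanes, no two of which meet inside an old region. We claim that the result is $W(1+i/u)$-bounded. Let $V$ have dimension $d$. If $V$ lies in a new hyperplane, it meets no region. Otherwise the intersection of $V$ with each new hyperplane meets at most $Wu^{d-1}$ old regions. A convex set met by $j$ hyperplanes that are disjoint within it is cut into at most $j+1$ parts. So $V$ meets at most $Wu^d+iWu^{d-1}$ new regions, as claimed.

For $i=1,\dots,n-1$ in turn, add the $i$ hyperplanes $z_i=z_j$ with $0\le j<i$. No two meet in an old region, where $z_0,\dots,z_{i-1}$ are distinct. Then add the further hyperplanes one at a time. The number of regions is at most
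$$
(1+1/u)^N\,u^n\prod_{i=1}^{n-1}(1+i/u)
=(1+1/u)^N\,n!\binom{n+u-1}{n}
\le e^{N/u}\,n!\,(n+1)^{u-1}.
$$
Both $N/u$ and $u-1$ are at most $\sqrt N$. ∎

A *horizontal run* is a nonempty sequence of squares in a packing, each adjacent to the next along its right side. *Vertical runs* are defined analogously.

**Lemma 8.** Let $R_1,\dots,R_p$ be horizontal runs in a packing, no two sharing a square. Let $C_1,\dots,C_q$ be vertical runs, no two sharing a square. As the packing and the runs vary, the matrix $(|R_i\cap C_j|)$ of numbers of common squares takes at most $(p+q+2)^{O(p+q)}$ values. This bound does not depend on the number of squares.

*Proof.* Draw each run as the polygonal path through the centres of its squares and the midpoints of the segments shared by consecutive squares. A run with one square gives a single point.

A horizontal path is a graph $y=f(x)$ over a closed interval, and a vertical path is a graph $x=g(y)$. Because the pieces are squares, all slopes of $f$ and $g$ have absolute value less than $1$. Each path lies in the interior of the union of its squares, so paths of the same direction are disjoint. Within a square, horizontal paths lie in the left and right triangles cut out by the diagonals, and vertical paths lie in the top and bottom triangles. Hence a horizontal and a vertical path meet exactly at the centres of their common squares.

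Extend each $f$ and $g$ continuously to $\mathbb R$ by constants. Then $f\circ g$ and $g\circ f$ are contractions, so the two extended graphs meet in exactly one point $(x^*,y^*)$. The runs share one square if $x^*$ and $y^*$ lie in the original intervals, and none otherwise.

The function $y-f(g(y))$ is strictly increasing and vanishes at $y^*$. So whether $y^*$ lies in its interval is decided by the signs of $y-f(x)$ at the two endpoints of the vertical path. The same holds for $x^*$ with the axes exchanged. By symmetry, it suffices to encode the signs of $y-f_i(x)$ for all $i$ and all endpoints $(x,y)$ of vertical paths. Record the following.

1. The orders, with ties, of the x-coordinates and of the y-coordinates of all endpoints of all paths. This decides the sign whenever $x$ is outside the interval of $f_i$.

2. With the horizontal paths listed by the x-coordinates of their left endpoints (ties broken by index), the number of earlier paths passing directly below each left endpoint. The earlier paths whose intervals meet that of a given path are exactly those whose intervals contain its left end. Disjoint graphs have a fixed vertical order over their common interval. So by induction these numbers determine the vertical order of any two horizontal paths whose intervals meet.

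3. For each endpoint of a vertical path, the number of horizontal paths passing directly below it, and whether one passes through it. Together with items 1 and 2, this decides the remaining signs.

These data consist of $O(p+q)$ integers between $0$ and $2(p+q)$. ∎

### 3.3. Few certificates suffice

**Proposition 9.** Let $n$ be large, $B=\lfloor\frac15\log n\rfloor$, and $r=n/\sqrt B$. There is a list of $B^{O(r)}$ sets $\mathcal H$, each of at most $n^{3/2}$ functions, with the following property. Every generic vector that can be packed in $[0,1]^2$ is, after a permutation of its coordinates, certified by a set in the list.

*Proof.* Fix a justified packing of a generic $t$, with its parents and rooms. We attach to it a *record* that does not mention the labels of the squares, and a certifying set $\mathcal H$. We show that there are $B^{O(r)}$ records, and that the record determines $\mathcal H$ up to a permutation of the variables.

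**Step 1: clusters.** The adjacency graph $G$ of all tiles is planar and has $O(n)$ vertices. Choose a set $S$ of $O(r)$ vertices whose removal leaves components of at most $B$ vertices. Add to $S$ the $O(n/B)$ vertices of degree greater than $B$. Then, for every room in $S$, add at most four adjacent squares that supply its side coordinates as in Lemma 5. Still $|S|=O(r)$, and each component of $G-S$ has at most $B^2$ neighbours in $S$.

The components have at most $6|S|+1$ distinct neighbourhoods in $S$. To see this, choose one component for each neighbourhood and contract it to a vertex. The edge bound for bipartite planar graphs allows at most $2|S|$ neighbourhoods of size at least three. Those of size two are the edges of a simple planar graph on $S$, so there are at most $3|S|$ of them. At most $|S|+1$ are smaller.

Group components with the same neighbourhood into *clusters* of at most $2B$ vertices. Do this greedily, so that for each neighbourhood at most one cluster has fewer than $B$ vertices. There are $O(r)$ clusters. For a cluster $K$, write $N(K)\subset S$ for its neighbourhood and $d_K=|N(K)|\le B^2$.

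Form $G'$ from $G[S]$ by adding a vertex for each cluster $K$, joined to $N(K)$. This is a minor of $G$: keep one component of each cluster and contract it. So $G'$ is planar, with $O(r)$ vertices and edges. In particular,
$$
\sum_K(d_K+1)=O(r).\tag{3.1}
$$

**Step 2: runs.** Fix a cluster $K$. From each square of $N(K)$ whose left parent is in $K$, follow left parents until the path leaves $K$. It leaves at a square of $N(K)$ or at the wall. Let $U\subset K$ be the set of squares visited. Under the parent relation, $U$ is a forest with at most $d_K$ leaves.

Call a square of $U$ a *head* if it is the left parent of a square of $S$, or of at least two squares of $U$. There are at most $2d_K$ heads. From each head follow left parents, stopping just before reaching another head or leaving $K$. Every square of $U$ other than a head has exactly one child in $U$. So this partitions $U$ into at most $2d_K$ horizontal runs.

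Using lower parents, define at most $2d_K$ vertical runs in the same way. By construction:

$(*)$ The path of left parents from a square of $S$ to the wall consists of squares of $S$ and *whole* horizontal runs. The same holds for lower parents and vertical runs.

**Step 3: the record.** Fix one numbered representative of each isomorphism type of planar graph, and identify $G'$ with its representative. Number the runs within each cluster. The record consists of the following.

(a) The graph $G'$, and the type of each vertex: square, room, or cluster.

(b) For each square of $S$ and each of its two parents, the neighbour in $G'$ that is or contains the parent, or the fact that the parent is a wall. For each side coordinate of each room of $S$, the neighbouring square and the side of it that supplies the coordinate, or the value $0$ or $1$.

(c) For each cluster $K$, the numbers of horizontal and vertical runs, and the following pointers. For each square of $N(K)$ whose left parent is in $K$, the horizontal run containing that parent. For each horizontal run, the horizontal run, square of $N(K)$, or wall reached on following left parents out of it. Likewise for lower parents and vertical runs.

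(d) For each cluster, its number of squares, the number of squares in each of its runs, and the number common to each horizontal and each vertical run.

There are $2^{O(r)}$ possibilities for (a). In (b), a vertex of degree $\delta$ has $(\delta+2)^{O(1)}\le2^{O(\delta+1)}$ possibilities, giving $2^{O(r)}$ in total. Since $|K|\le2B$ and $d_K\le B^2$, a cluster has $B^{O(d_K+1)}$ possibilities for (c) and (d). Here Lemma 8 is used for the last item of (d). By (3.1), there are $B^{O(r)}$ records.

**Step 4: the certificate.** The *anchors* of a cluster $K$ are the constants $0,1$ and the functions
$$
\widehat x_v,\quad \widehat x_v+z_v,\quad\widehat y_v,\quad\widehat y_v+z_v\qquad(v\text{ a square in }N(K)).
$$
Let $\mathcal H$ consist of the nonconstant functions among the following:

- the width and height forms of the rooms in $S$;
- for each cluster $K$, all functions $\alpha-\alpha'+\sum_i\varepsilon_iz_i$, where $\alpha,\alpha'$ are anchors of $K$, the sum is over the squares in $K$, and $\varepsilon_i\in\{-1,0,1\}$.

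Since $9^B\le n^{0.44}$, we have $|\mathcal H|=O(nB^4\,9^B)\le n^{3/2}$ for large $n$.

Consider a room in a cluster $K$. Each of its side coordinates is $0$, $1$, or a side coordinate of a square in $K\cup N(K)$. Following parents until they leave $K$ expresses the corresponding function as an anchor plus a sum of distinct variables of squares in $K$. The width and height forms of the room are differences of two such expressions. Hence $\mathcal H$ certifies $t$.

**Step 5: the record determines $\mathcal H$ up to relabelling.** Classify the squares of each cluster by their horizontal run (or none) and their vertical run (or none). Item (d) determines the size of every class. So for two packings with the same record, there is a bijection between their squares that matches the squares of $S$, the clusters, and all runs.

By $(*)$, each function $\widehat x_v$ or $\widehat y_v$ with $v\in S$ is a sum of variables over squares of $S$ and whole runs. Items (b) and (c) specify which ones. The bijection therefore matches these functions, and hence the anchors and the forms of the rooms in $S$. It thus carries one set $\mathcal H$ to the other.

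Choosing one set $\mathcal H$ for each record that occurs gives the required list. ∎

### 3.4. Proof of the upper bound in Theorem 1

We may assume that $n$ is large. For each $\mathcal H$ in the list of Proposition 9, consider the arrangement formed by the zero sets of its functions and the hyperplanes $z_i=z_j$. No generic vector lies on any of these hyperplanes.

Let $\Omega$ be a region that contains a generic vector certified by $\mathcal H$. The corresponding room forms are positive at that vector. Each is constant or belongs to $\mathcal H$, so each is positive throughout $\Omega$. By Lemma 6, one strategy has cost at most $1$ on $\Omega\cap(0,\infty)^n$. A single permutation sorts all vectors of $\Omega$. Relabel the strategy by this permutation and put it in a family $\mathcal S$.

By Proposition 9 and Lemma 7,
$$
|\mathcal S|\le B^{O(r)}\;n!\,(e(n+1))^{n^{3/4}}
\le n!\,\exp\!\Big(O\Big(\frac{n\log\log n}{\sqrt{\log n}}\Big)\Big).
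$$

It remains to show that $\mathcal S$ is complete. Let $s$ be ordered and generic, with $L_n^*(s)\le1$. Some permutation of $s$ is certified by a set in the list, and so lies in one of the regions just considered. Hence $\min_{\sigma\in\mathcal S}\ell_\sigma(s)\le1$.

Generic vectors are dense in the ordered cone. By continuity, the same inequality holds for every ordered $s$ with $L_n^*(s)<1$. Homogeneity gives $\min_{\sigma\in\mathcal S}\ell_\sigma\le L_n^*$ everywhere, and the reverse inequality holds for every family. This completes the proof of Theorem 1. ∎

## 4. Nested formulas

Badger's balanced-partition bound [2, Proposition 4.1] extends readily to an exact formula for every $n$, valid on part of the cone. Write $s(I)=\sum_{i\in I}s_i$. For $n\ge4$, put $P=\{1,\dots,n-3,n-1\}$ and
$$
T=s_0+s_{n-2}+s_{n-1},\qquad
\mathcal K=s_{n-2}+\min_{I\sqcup J=P}\max\big(s(I),s(J)\big).
$$

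**Proposition 10.** For positive ordered $s$,
$$
\min(T,L_n^*)=\min\big(T,\max(s_0+s_1,\mathcal K)\big).
$$

*Proof.* Lemmas 2.8 and 2.9 of [2] state that a packing of side less than $T$ has two chains that cover $\{1,\dots,n-1\}$ and share exactly one index $j\ne n-1$. Exchanging $j$ and $n-2$ in the two index sets increases neither side sum. So $L_n^*<T$ implies $L_n^*\ge\max(s_0+s_1,\mathcal K)$.

Conversely, suppose $L=\max(s_0+s_1,\mathcal K)<T$. Then $s_1<s_{n-2}+s_{n-1}$. Take an optimal partition with $n-1\in I$. Put $Q_0$ in the bottom left corner of $[0,L]^2$ and $Q_{n-2}$ in the top right corner. From $Q_{n-2}$, line up the squares of $J$ along the top wall and those of $I$ along the right wall, starting with $Q_{n-1}$.

Both lines fit, and they avoid $Q_0$ because $L\ge s_0+s_1$. The squares of $J$ lie left of $Q_{n-1}$. They lie above the other squares of $I$ because $s_1<s_{n-2}+s_{n-1}$. Hence $L_n^*\le L$. ∎

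**Proof of Theorem 2.** By setting the last side to zero if necessary, we may assume that $n=2h+2$ with $h\ge2$.

For a partition $P=I\sqcup J$ with $|I|=h$, read $P$ in order, stepping $+1$ on $I$ and $-1$ on $J$. By the Catalan count of nonnegative walks, exactly $\frac{h-1}{h+1}\binom{2h}{h}$ choices of $I$ give a walk that takes both signs. For each such $I$, summation by parts shows that $s(I)-s(J)$ takes both signs on the convex open set
$$
3/2>s_1>\dots>s_{n-1}>1.
$$
Choose a point of this set at which $\{I,J\}$ is the only partition of $P$ with equal sums, and put $s_0=\mathcal K-3/2$. Then $s_0>s_1$ and $s_0+s_1<\mathcal K<T$.

By Proposition 10, near this point $L_n^*=s_{n-2}+\max(s(I),s(J))$. So $L_n^*=s_{n-2}+s(I)$ on a nonempty open set. An expression built from minima and maxima equals one of its affine constituents at every point, so $s_{n-2}+s(I)$ must be one of them. This gives $\frac{h-1}{h+1}\binom{2h}{h}=\Omega(2^n/\sqrt n)$ distinct constituents. ∎
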